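# The Sharp Rate of the Peakon Limit for the $N$-Soliton Solutions of the Camassa-Holm, Degasperis-Procesi and Novikov Equations

Claude

*Autonomous unpublished manuscript*

We determine how fast the smooth $N$-soliton solution of the Camassa-Holm (CH) equation approaches the $N$-peakon solution as the dispersion parameter $\kappa$ tends to zero. The largest difference between the two waveforms is $\kappa^2\{NL-\ln L+O(1)\}$ with $L=\ln(2/\kappa^2)$, uniformly for all times and all phase constants. Over the whole $(x,t)$ plane, neither of the two leading terms can be lowered by choosing another $N$-peakon solution. We also evaluate the error in the energy norm. The proof compares the soliton solution at each point with a peakon solution whose phases are adapted to that point. The same argument establishes the peakon limit of the Degasperis-Procesi and Novikov equations for every $N$, uniformly in time and with the exact order of the error.

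## 1. Introduction

The Camassa-Holm (CH) equation$^{1)}$

$$u_t+2\kappa^2u_x-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx}\tag{1.1}$$

is an integrable model for shallow-water waves. For $\kappa>0$ it has smooth $N$-soliton solutions, known in parametric form.$^{2,3)}$ For $\kappa=0$ their place is taken by the $N$-peakon solutions

$$u_0(x,t)=\sum_{n=1}^Nm_n(t)e^{-|x-x_n(t)|},\qquad x_1<\dots<x_N,\quad m_n>0,\tag{1.2}$$

which were found explicitly by Beals, Sattinger and Szmigielski.$^{4)}$

The passage from the first family to the second was studied for one soliton in refs. 5 and 6, and for two solitons in ref. 7. Matsuno$^{8)}$ obtained the limit for every $N$ by a leading-order expansion of the tau-functions. Dong and Zhou$^{9)}$ developed this approach and obtained convergence uniform in $x$ at each given $t$. Neither work gives a rate or an estimate valid for all times. Both replace the scaled wavenumbers by their limits in the exponents, and the error of this replacement grows with $|x|$ and $|t|$.

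The Degasperis-Procesi (DP) and Novikov equations also have explicit $N$-soliton$^{10-12)}$ and $N$-peakon$^{13,14)}$ solutions. Their peakon limit was examined for one and two DP solitons$^{10)}$ and for one Novikov soliton.$^{12)}$ The extension to general $N$ was proposed in refs. 8 and 12, but we know of no proof.

The aim of this paper is to find the size of the error for all three equations. We fix distinct positive velocities $c_1,\dots,c_N$. Let $u_0$ be any $N$-peakon solution with these asymptotic velocities, and let $u_\kappa$ be the $N$-soliton solution with the same velocities and with phases matched as in §2. The constants $C$, the constants in the $O$ symbols and the required smallness of $\kappa$ depend only on $c_1,\dots,c_N$. In particular, **they are independent of $t\in\mathbb R$ and of the phases.**

For the CH equation we prove, with $L=\ln(2/\kappa^2)$, that at every instant

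$$\sup_x|u_\kappa-u_0|=\kappa^2\{NL-\ln L+O(1)\}.\tag{1.3}$$

The two leading terms thus depend on the solution only through the number of solitons. They cannot be improved, since

$$\inf_w\ \sup_{x,t}|u_\kappa-w|=\kappa^2\{NL-\ln L+O(1)\},\tag{1.4}$$

where $w$ runs over all solutions of the form (1.2). In the energy norm $\|u\|^2=\int(u^2+u_x^2)\,dx$ we obtain

$$\|u_\kappa-u_0\|^2=4\kappa^2L\sum_{n=1}^N|2n-N-1|\,m_n(t)+O(\kappa^2\ln L).\tag{1.5}$$

For the other two equations, normalized as in §5, we prove

$$\sup_x|u_\kappa-u_0|=\kappa^{3/2}\max_n\sqrt{m_n(t)}+O(\kappa^3|\ln\kappa|)\qquad\text{(DP)},\tag{1.6}$$

$$\kappa^{3/2}\le\sup_x|u_\kappa-u_0|\le C\kappa^{3/2}\qquad\text{(Novikov)}.\tag{1.7}$$

From ref. 8 we take the grouping of the tau-functions by the number of exponentials, and a determinantal formula for the peakon waveform. We also use the characteristic curves of peakon solutions found by Lundmark and Shuaib.$^{15)}$ The new step is to absorb the error in the exponents exactly into the phases, and then to estimate the effect of this change of phases uniformly.

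In §2 we collect the explicit solutions. In §3 the origin of the logarithm is explained for one soliton. In §4 we prove (1.3)–(1.5), and in §5 we prove (1.6) and (1.7). Section 6 contains concluding remarks. Appendix A gives uniform estimates for peakons, and Appendix B proves an identity for Hankel determinants.

## 2. The $N$-Soliton and $N$-Peakon Solutions of the CH Equation

We put

$$\omega=\kappa^2,\qquad\epsilon=\frac\omega2,\qquad L=\ln\frac1\epsilon,\qquad\lambda_i=\frac1{c_i},\qquad q_i=c_it+q_{i0},\tag{2.1}$$

where the $q_{i0}$ are arbitrary real constants. For $I\subset\{1,\dots,N\}$, the symbols $q_I,c_I,p_I,\xi_I$ denote sums over $i\in I$, and $\lambda_I,r_I$ denote products. The symbols $\Gamma_I,\Psi_I$ denote products over the pairs $i<j$ in $I$. We write $a\asymp b$ when $C^{-1}b\le a\le Cb$.

The $N$-soliton solution is given in terms of a real parameter $s$ by$^{2,8)}$

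$$x=s+NL+\ln\frac{f_2}{f_1},\qquad u_\kappa=\frac{\partial}{\partial t}\ln\frac{f_2}{f_1},\tag{2.2a}$$

$$f_1=\sum_I\Gamma_Ie^{\xi_I},\qquad f_2=\sum_Ir_I\Gamma_Ie^{\xi_I},\qquad\xi_i=p_i(s-q_i)+NL,\tag{2.2b}$$

$$p_i=\sqrt{1-2\omega\lambda_i},\qquad r_i=\left(\frac{1-p_i}{1+p_i}\right)^2,\qquad\Gamma_{ij}=\left(\frac{p_i-p_j}{p_i+p_j}\right)^2.\tag{2.2c}$$

The $t$ derivative is taken at fixed $s$, and $s\mapsto x$ is a bijection of $\mathbb R$. In the notation of ref. 8, $s=y/\kappa$, $p_i=\kappa k_i$ and $r_i=e^{-2\phi_i}$. Since the $q_{i0}$ are arbitrary, the terms $NL$ cause no loss of generality. They fix which soliton solution is paired with which peakon solution.

For $q\in\mathbb R^N$ define

$$D_n^{(j)}=\sum_{|I|=n}\Psi_I\lambda_I^{\,j}e^{-q_I},\qquad\Psi_{ik}=(\lambda_i-\lambda_k)^2,\tag{2.3}$$

so that $D_0^{(j)}=1$, and $D_n^{(j)}=0$ for $n<0$ or $n>N$. Put $A_n=D_n^{(0)}$ and $B_n=D_n^{(2)}$. The general $N$-peakon solution$^{4)}$ is $u_0(x,t)=P(x;q)$, where

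$$P(x;q)=\sum_{n=1}^Nm_ne^{-|x-x_n|},\qquad x_n=\ln\frac{B_{n-1}}{A_n},\qquad m_n=\frac{A_nB_{n-1}}{D_n^{(1)}D_{n-1}^{(1)}}.\tag{2.4}$$

Here and in §5 we have applied the symmetry $(x,t)\to(-x,-t)$ to the published peakon formulas. We set $x_0=-\infty$ and $x_{N+1}=+\infty$.

Lundmark and Shuaib (ref. 15, §4) showed that the characteristic curves of $u_0$ between $x_n$ and $x_{n+1}$ are

$$\zeta_n=\ln\frac{B_{n-1}+\sigma B_n}{A_n+\sigma A_{n+1}},\qquad(n=0,1,\dots,N),\tag{2.5}$$

where $\sigma$ is a positive constant. That is, for all $q$ and $\sigma$,

$$x_n<\zeta_n<x_{n+1},\qquad T\zeta_n=P(\zeta_n;q),\qquad T=\sum_ic_i\frac{\partial}{\partial q_i}.\tag{2.6}$$

## 3. The Error for the $1$-Soliton Solution

Let $N=1$ and omit the index. With $\rho=(1-p)/(1+p)\asymp\epsilon$ and $z=\rho e^\xi$, eq. (2.2) gives

$$x-q=\frac{\ln z}p+\ln\frac{1+\rho z}{\rho+z}+O(\omega),\qquad u_\kappa=pc\left(\frac1{1+\rho z}-\frac\rho{\rho+z}\right).\tag{3.1}$$

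The crest is at $z=1$, and by symmetry we may take $z\ge1$. Put $d=\ln(1+\rho z)$. Then $u_\kappa=ce^{-d}+O(\omega)$, whereas

$$x-q=d+(p^{-1}-1)\ln z+O(\omega).$$

The flank of the soliton is therefore that of a peakon, displaced outward by $(p^{-1}-1)\ln z$. Since $c(p^{-1}-1)=\omega+O(\omega^2)$ and $\ln z=L+d+\ln(1-e^{-d})+O(1)$, we find

$$u_\kappa-u_0=\omega e^{-d}\{L+\ln(1-e^{-d})\}+O(\omega).\tag{3.2}$$

The largest value of this expression is $\omega\{L-\ln L+O(1)\}$, and it is reached for $d$ of order $1/L$. For general $N$ we shall find the same picture, with a displacement that changes from one interval between peaks to the next.

We shall also need the energy of one soliton. Two integrations of (1.1) for a travelling wave give $|u_x|=uY$ with $Y=\{1-2\omega/(c-u)\}^{1/2}$. Hence

$$\|u_\kappa\|^2=2(c-2\omega)^2+2\int_0^{c-2\omega}u\,\frac{(1-Y)^2}Y\,du=2c^2+O(\omega).\tag{3.3}$$

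The last step follows from the substitution $c-u=2\omega\cosh^2\theta$, which bounds the integral by $4c\omega\int_0^\infty e^{-2\theta}d\theta$.

## 4. The Error for the $N$-Soliton Solution

### *4.1 Formulas for the peakon waveform*

By the Binet-Cauchy formula, $D_n^{(j)}$ is the Hankel determinant $\det(M_{j+k+l})_{k,l=0}^{n-1}$ of the moments $M_j=\sum_i\lambda_i^je^{-q_i}$. Jacobi's identity then reads$^{8)}$

$$D_n^{(j)}D_n^{(j+2)}-D_{n+1}^{(j)}D_{n-1}^{(j+2)}=\big(D_n^{(j+1)}\big)^2.\tag{4.1}$$

In particular, the quantity $W_n=A_nB_n-A_{n+1}B_{n-1}$ equals $(D_n^{(1)})^2$.

Let $q_{(1)}\le\dots\le q_{(N)}$ be the $q_i$ in increasing order, and let $Q_n=q_{(1)}+\dots+q_{(n)}$. We show in Appendix A that, uniformly in $q\in\mathbb R^N$,

$$A_n\asymp B_n\asymp e^{-Q_n},\qquad x_n=q_{(n)}+O(1),\qquad m_n\asymp1,\tag{4.2}$$

$$1-e^{x_n-x_{n+1}}=\frac{W_n}{A_nB_n}\asymp1.\tag{4.3}$$

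Thus $P$ is uniformly Lipschitz in $x$, and neighbouring peaks are at least $1/C$ apart.

Appendix A also shows that the waveform near $x$ is insensitive to phases far from $x$. Suppose that $K\ge1$, $0<\delta\le1/2$ and

$$|q_i'-q_i|\le\delta\,(K+|x-q_i|),\qquad(i=1,\dots,N).\tag{4.4a}$$

Then, with $C$ independent of $K$ and $\delta$,

$$|x_n(q')-x_n(q)|+|m_n(q')-m_n(q)|\le C\delta\,(K+|x-x_n(q)|),\tag{4.4b}$$

$$|P(x;q')-P(x;q)|\le C\delta K.\tag{4.4c}$$

We next compute the derivative of $P$ in the direction $\lambda=(\lambda_1,\dots,\lambda_N)$. By (4.1) the sums in (2.4) telescope, which gives Matsuno's formula$^{8)}$

$$P=\frac{e^{-x}D_{n-1}^{(3)}+e^xD_{n+1}^{(-1)}}{D_n^{(1)}},\qquad(x_n<x<x_{n+1}).\tag{4.5}$$

Let $R=\sum_i\lambda_i\,\partial/\partial q_i$. The following identity, of a type familiar from the Toda lattice, is proved in Appendix B:

$$R\,\frac{D_n^{(j+2)}}{D_{n+1}^{(j)}}=\frac{D_n^{(j+1)}D_{n+1}^{(j+1)}}{\big(D_{n+1}^{(j)}\big)^2},\qquad(n=0,\dots,N-1).\tag{4.6}$$

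The case $j=0$ gives

$$Rx_n=1/m_n.\tag{4.7}$$

The cases $j=\pm1$, applied to (4.5), give for $x_n<x<x_{n+1}$

$$v(x;q):=RP=\frac{e^{-x}B_{n-1}B_n-e^xA_nA_{n+1}}{W_n}=\frac{e^{x_n-x}-e^{x-x_{n+1}}}{1-e^{x_n-x_{n+1}}}.\tag{4.8}$$

Between two peaks $v$ decreases from $1$ to $-1$. It equals $e^{x_N-x}$ for $x>x_N$ and $-e^{x-x_1}$ for $x<x_1$. Hence

$$v(x_n\pm0)=\pm1,\qquad|v|\le\min\{1,\ e^{x_N-x},\ e^{x-x_1}\}.\tag{4.9}$$

The amplitudes do not enter (4.9). This is the reason why the velocities are absent from the leading terms of (1.3).

### *4.2 Reduction of the $N$-soliton solution*

In this subsection we keep $\epsilon$ and $\omega$ separate, so that the argument can be used again in §5. We use the following elementary rule. If real numbers satisfy $F>0$, $|F'|\le CF$ and $|G-F|+|G'-F'|\le\delta F$ with $\delta\le1/2$, then

$$\ln G=\ln F+O(\delta),\qquad G'/G=F'/F+O(\delta).\tag{4.10}$$

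Fix a point $(s,t)$ and define

$$S=s+NL,\qquad\tilde q_i=q_i+(1-p_i)(s-q_i).\tag{4.11}$$

Then $\xi_i=S-\tilde q_i$ exactly. From (2.2c) we have $1-p_i=O(\omega)$ and

$$\Gamma_{ij}=\epsilon^2\Psi_{ij}\{1+O(\omega)\},\qquad r_i=\epsilon^2\lambda_i^2\{1+O(\omega)\}.\tag{4.12}$$

In the rest of this subsection, $A_k,B_k,x_k$ are evaluated at $\tilde q$, and $T$ acts on this argument at fixed $S$. Put

$$a_k=\epsilon^{k(k-1)}e^{kS}A_k,\qquad b_k=\epsilon^{k(k-1)}e^{kS}B_{k-1},\qquad X=\ln\frac{\sum_kb_k}{\sum_ka_k}.\tag{4.13}$$

Note that $|Ta_k|\le Ca_k$ and $|Tb_k|\le Cb_k$.

By (4.12), the positive sums $f_1$ and $e^Sf_2$ agree term by term with $\sum a_k$ and $\sum b_k$, up to factors $1+O(\omega)$. Differentiation of (2.2b) with respect to $t$ multiplies the term labelled $I$ by $-\sum_{i\in I}p_ic_i=-c_I+O(\omega)$. The operator $T$ multiplies the corresponding term by $-c_I$. Hence (4.10) gives

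$$x=X+O(\omega),\qquad u_\kappa=TX+O(\omega).\tag{4.14}$$

No derivative of $\tilde q$ is involved, because (4.11) is substituted after the differentiation.

Only two terms of each sum in (4.13) are significant. Let $\eta_k=S-(2k-1)L-x_k$ for $1\le k\le N$, with $\eta_0=+\infty$ and $\eta_{N+1}=-\infty$. By (4.2),

$$\frac{a_k}{a_{k-1}}\asymp\frac{e^{\eta_k}}\epsilon,\qquad\frac{b_{k+1}}{b_k}\asymp\epsilon e^{\eta_k},\qquad\eta_k-\eta_{k+1}>2L,\qquad(1\le k\le N).\tag{4.15}$$

There is a unique $n\in\{0,\dots,N\}$ with $\eta_n\ge0>\eta_{n+1}$. Put $\eta=\min_k|\eta_k|$. According to (4.15), each step away from the pair of indices $n,n+1$ multiplies $a_k$ and $b_k$ by at most $C\epsilon e^{-\eta}$. Therefore

$$\sum_{k\ne n,n+1}a_k\le C\epsilon e^{-\eta}(a_n+a_{n+1}),\qquad\sum_{k\ne n,n+1}b_k\le C\epsilon e^{-\eta}(b_n+b_{n+1}).\tag{4.16}$$

The quantity $\zeta=\ln\{(b_n+b_{n+1})/(a_n+a_{n+1})\}$ is precisely the characteristic (2.5) with $\sigma=\epsilon^{2n}e^S$. Combining (2.6), (4.10), (4.14) and (4.16), we obtain

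$$x=\zeta+O(\omega+\epsilon e^{-\eta}),\qquad u_\kappa=P(\zeta;\tilde q)+O(\omega+\epsilon e^{-\eta}).\tag{4.17}$$

Since $P$ is Lipschitz, $\zeta$ may be replaced by $x$ in the second relation.

We also need the distance between $S$ and $\zeta$. Solving (2.5) for $\sigma$ and using $A_n\asymp B_n$, we get

$$S-\zeta=2nL+\ln\frac{1-e^{x_n-\zeta}}{1-e^{\zeta-x_{n+1}}}+O(1).\tag{4.18a}$$

On the other hand,

$$\frac{e^\zeta}\sigma=\frac{B_n}{A_n}\,\frac{1+b_n/b_{n+1}}{1+a_{n+1}/a_n},$$

and both $b_n/b_{n+1}$ and $a_{n+1}/a_n$ are at most $C/\epsilon$ by (4.15). Hence

$$|S-\zeta-2nL|\le L+C.\tag{4.18b}$$

In particular $|s-x|\le CL$, so that $q'=\tilde q$ satisfies (4.4a) with $\delta=C\omega$ and $K=L$. It follows that

$$P(x;\tilde q)=u_0+O(\omega L),\qquad|u_\kappa-u_0|\le C\epsilon e^{-\eta}+C\omega L.\tag{4.19}$$

This already proves that the convergence is uniform on the whole $(x,t)$ plane.

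### *4.3 The largest deviation from the $N$-peakon solution*

We now use $\epsilon=\omega/2$ and $1-p_i=\omega\lambda_i+O(\omega^2)$. Put

$$h=\omega(s-x)=O(\omega L),\qquad q^*=q+h\lambda.$$

Then

$$\tilde q_i-q_i^*=(1-p_i-\omega\lambda_i)(s-x)+(1-p_i)(x-q_i),$$

which is bounded in modulus by $C\omega(1+|x-q_i^*|)$. By (4.4c) with $K=1$, we have $P(x;\tilde q)=P(x;q^*)+O(\omega)$. Together with (4.17), this yields the basic formula

$$u_\kappa-u_0=\int_0^hv(x;q+\tau\lambda)\,d\tau+O(\omega),\tag{4.20}$$

valid for all $x$ and $t$. The value of $h$ is read from (4.18), because $s-x=S-\zeta-NL+O(\omega)$.

We first bound (4.20) from above. If $1\le n\le N-1$, then (4.18b) gives $|h|\le\omega\{(N-1)L+C\}$. Since $|v|\le1$, the error is at most $\omega\{(N-1)L+C\}$.

If $n=N$, put $d=\zeta-x_N(\tilde q)>0$. By (4.18b), $s-x\ge-C$, so (4.18a) gives

$$|h|\le\omega\{NL+\ln(1-e^{-d})+C\}.$$

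By (4.4b) and (4.7), $x-x_N(q+\tau\lambda)=d+O(\omega L+\omega d)$ for $|\tau|\le|h|$. Hence $|v|\le e^{-d/2}(1+C\omega L)$ by (4.9). Put $\theta=1-e^{-d/2}$, so that $1-e^{-d}\le2\theta$. Then

$$\begin{aligned}\omega^{-1}|u_\kappa-u_0|&\le(1-\theta)(NL+\ln\theta)+C\\&\le NL-\ln L+\{\ln(\theta L)-\theta L\}+C\\&\le NL-\ln L+C.\end{aligned}$$

The case $n=0$ is the same, with $d=x_1(\tilde q)-\zeta$ and the sign of $s-x$ reversed.

For the lower bound, take $x=x_N(q)+1/L$. By (4.4b) and (4.17), $\zeta-x_N(\tilde q)=1/L+O(\omega L)$. Hence $n=N$, and (4.18a) gives $h=\omega\{NL-\ln L+O(1)\}$. Moreover $v=1+O(1/L)$ throughout the integral in (4.20). At $x=x_1(q)-1/L$ the same holds with the signs of both $h$ and $v$ reversed. Thus

$$u_\kappa-u_0=\omega\{NL-\ln L+O(1)\}\quad\text{at }\ x=x_N+\frac1L\ \text{ and at }\ x=x_1-\frac1L.\tag{4.21}$$

This completes the proof of (1.3).

The pairing used in ref. 8 corresponds to $\xi_i=p_i(S-q_i)$. It differs from ours by a change of order $\omega L$ in the $q_{i0}$. By (4.4c), that family also converges uniformly in $x$ and $t$, with error $O(\omega L)$.

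### *4.4 Optimality*

Let $w$ be another $N$-peakon solution. If some $c_i$ is not among its velocities, then $w\to0$ along the corresponding peak of $u_0$ as $t\to\infty$. In this case $\sup|u_\kappa-w|\ge c_i/2$.

Otherwise $w$ is given by (2.4) with other constants $q_{i0}'$. Let $c_j$ be the largest velocity and put $\gamma=q_{j0}'-q_{j0}$. By (2.4), $x_N-q_j$ has a limit as $t\to+\infty$, and $x_1-q_j$ has a limit as $t\to-\infty$. Both limits are independent of the phase constants. In each case the amplitude of this peak tends to $c_j$ and the other peaks recede. With $x_1,x_N$ denoting the peaks of $u_0$, we therefore have

$$\lim_{t\to+\infty}w\big(x_N+L^{-1},t\big)=c_je^{-|L^{-1}-\gamma|},\qquad\lim_{t\to-\infty}w\big(x_1-L^{-1},t\big)=c_je^{-|L^{-1}+\gamma|}.$$

At least one of these is at most $c_je^{-1/L}$, which is the corresponding limit for $u_0$. By (4.21), $\sup_{x,t}(u_\kappa-w)\ge\omega\{NL-\ln L-C\}$. Together with (1.3), this proves (1.4).

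### *4.5 The energy norm*

The $H^1$ inner product of a function $\varphi$ with $e^{-|x-x_k|}$ is $2\varphi(x_k)$. This gives an identity known from the stability theory of peakons:$^{16,17)}$

$$\|u_\kappa-u_0\|^2=\|u_\kappa\|^2-\|u_0\|^2-4\sum_km_k\,(u_\kappa-u_0)(x_k,t).\tag{4.22}$$

Both energies are conserved. As $t\to\infty$ at fixed $\kappa$, the two solutions split into $N$ exponentially localized single waves with velocities $c_i$.$^{2,4)}$ Hence $\|u_0\|^2=2\sum c_i^2$, and $\|u_\kappa\|^2=2\sum c_i^2+O(\omega)$ by (3.3).

It remains to evaluate (4.20) at $x=x_k(q)$. There $\zeta-x_k(\tilde q)=O(\omega L)$ by (4.4b) and (4.17), so that $n=k$ or $n=k-1$ by (4.3). If $n=k$, then (4.18b) and (4.18a) give, respectively, the two inequalities

$$-C\le S-\zeta-(2k-1)L\le\ln L+C.$$

If $n=k-1$, they give the same bounds for the negative of this quantity. In both cases

$$h=\omega\{(2k-N-1)L+O(\ln L)\}.$$

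By (4.7), the $k$th peak moves to the right as $\tau$ increases. It follows from (4.3), (4.8) and (4.9) that $v(x;q+\tau\lambda)=-\operatorname{sgn}\tau+O(\tau)$. The integral in (4.20) is therefore $-|h|+O(h^2)$, and

$$(u_\kappa-u_0)(x_k,t)=-|2k-N-1|\,\omega L+O(\omega\ln L).\tag{4.23}$$

Substitution into (4.22) proves (1.5).

## 5. The DP and Novikov Equations

### *5.1 The DP equation*

We write the DP equation as

$$u_t+3\kappa^3u_x-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},\tag{5.1}$$

and now put $\omega=\kappa^3$, $\epsilon=\sqrt\omega/2$ and $L=\ln(1/\epsilon)$. The $N$-soliton solution$^{11)}$ is (2.2a), (2.2b) with $p_i=\sqrt{1-3\omega\lambda_i}$ and

$$r_i=\frac{(2-p_i)(1-p_i)}{(2+p_i)(1+p_i)},\qquad\Gamma_{ij}=\frac{(p_i-p_j)^2(3-p_i^2+p_ip_j-p_j^2)}{(p_i+p_j)^2(3-p_i^2-p_ip_j-p_j^2)}.\tag{5.2}$$

Throughout §5, $D_n^{(j)}$ is the sum (2.3) formed with $\Psi_{ik}=(\lambda_i-\lambda_k)^2/(\lambda_i+\lambda_k)$. The $N$-peakon solution$^{13)}$ has

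$$A_n=D_n^{(0)},\qquad B_n=D_n^{(1)},\qquad x_n=\ln\frac{B_{n-1}}{A_n},\qquad m_n=\frac{(A_nB_{n-1})^2}{W_nW_{n-1}},\tag{5.3}$$

where again $W_n=A_nB_n-A_{n+1}B_{n-1}$. As a polynomial in the $e^{-q_i}$, $W_n$ has nonnegative coefficients (ref. 13, Lemma 2.20). Hence (4.2)–(4.4) hold by Appendix A. Formulas (2.5) and (2.6) hold as well (ref. 15, §5).

Since $1-p_i=\frac32\omega\lambda_i+O(\omega^2)$, we find from (5.2) that

$$\Gamma_{ij}=\epsilon^2\Psi_{ij}\{1+O(\omega)\},\qquad r_i=\epsilon^2\lambda_i\{1+O(\omega)\}.$$

This is the analogue of (4.12) for the present $B_n$, so all of §4.2 applies. The difference is that the term $\epsilon e^{-\eta}$ now dominates (4.19). We must therefore examine the crests, where $\eta$ is bounded.

With all quantities evaluated at $\tilde q$, and with $\sigma=\epsilon^{2k}e^S$ for a given $k\in\{1,\dots,N\}$, put

$$\alpha=\frac{b_{k+1}}{b_k}-\frac{a_{k+1}}{a_k}=\frac{\sigma W_k}{A_kB_{k-1}},\qquad\beta=\frac{a_{k-1}}{a_k}-\frac{b_{k-1}}{b_k}=\frac{\epsilon^2W_{k-1}}{\sigma A_kB_{k-1}}.\tag{5.4}$$

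By (5.3), (4.3) and (4.15),

$$\alpha\beta=\frac\omega{4m_k},\qquad\alpha\asymp\epsilon e^{\eta_k},\qquad\beta\asymp\epsilon e^{-\eta_k}.\tag{5.5}$$

Expand (2.6) to first order, for $n=k$ at $\sigma=0$ and for $n=k-1$ at $\sigma=\infty$. This gives

$$Tx_k=P(x_k),\qquad T\alpha=P_x(x_k+0)\,\alpha,\qquad T\beta=P_x(x_k-0)\,\beta.$$

Suppose that $|\eta_k|\le K_0$, where the constant $K_0$ will be fixed below. By (4.15), the ratios $a_l/a_k$ and $b_l/b_k$ are $O(\epsilon)$ for $|l-k|=1$ and $O(\epsilon^2)$ for $|l-k|\ge2$. Since $\epsilon^2=\omega/4$, eq. (4.14) becomes

$$x=x_k+\alpha-\beta+O(\omega),$$

$$u_\kappa=P(x_k)+P_x(x_k+0)\,\alpha-P_x(x_k-0)\,\beta+O(\omega).$$

We compare this with the one-sided Taylor expansion of $P$ at $x_k$, where $P_x$ jumps by $-2m_k$. Using also the first relation of (4.19), we obtain

$$u_\kappa-u_0=-2m_k\min(\alpha,\beta)+O(\omega L).\tag{5.6}$$

By (5.5), $2m_k\min(\alpha,\beta)\le\sqrt{\omega m_k}$, with equality when $\alpha=\beta$. Moreover $m_k(\tilde q)=m_k(q)+O(\omega L)$ here, by (4.4b).

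For every $k$ and $t$, the equality $\alpha=\beta$ occurs at some $s$. Indeed, $S-x_k(\tilde q)$ differs by $O(1)$ from one of the $\xi_i$. Thus the continuous function $\ln(\alpha/\beta)=2\eta_k+O(1)$ tends to $\pm\infty$ as $s\to\pm\infty$. At each of its zeros, $|\eta_k|\le C$.

We choose $K_0$ larger than this constant. We also take it so large that the term $C\epsilon e^{-\eta}$ in (4.19) is below $\min_k\sqrt{\omega m_k}$ whenever $\eta>K_0$, which is possible because $m_k\asymp1$. Then (4.19) for $\eta>K_0$ and (5.6) for $\eta\le K_0$ together prove (1.6).

### *5.2 The Novikov equation*

The Novikov equation reads

$$u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}.\tag{5.7}$$

Its smooth solitons are positive and tend to the background $\kappa^{3/2}$ as $|x|\to\infty$. The lower bound in (1.7) is therefore immediate.

Put $\omega=\kappa^3$, $\epsilon=\omega/4$, $L=\ln(1/\epsilon)$ and $p_i=\{1-3\omega/(c_i-\omega)\}^{1/2}$, and define $r_i,\Gamma_{ij}$ by (5.2). The $N$-soliton solution (ref. 12, Theorem 3.1 and eq. (3.5)) is

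$$x=s+\frac12\ln\frac{g_1}{g_2},\qquad u_\kappa^2=\omega+\frac12\frac\partial{\partial t}\ln\frac{g_1}{g_2},\qquad\xi_i=p_i(s-q_i)-\frac L2,\tag{5.8a}$$

$$g_1=\sum_{I,J}(1+p_I-p_J)\,r_I\Gamma_I\Gamma_Je^{\xi_I+\xi_J},\qquad g_2=\sum_{I,J}(1+p_I-p_J)\,r_J^{-1}\Gamma_I\Gamma_Je^{\xi_I+\xi_J}.\tag{5.8b}$$

The $t$ derivative is taken at fixed $s-\omega t$, so that $\partial\xi_i/\partial t=-c_i+O(\omega)$.

The $N$-peakon solution$^{14)}$ has

$$A_n=D_n^{(0)}D_n^{(-1)}-D_{n-1}^{(0)}D_{n+1}^{(-1)},\qquad B_n=D_n^{(1)}D_n^{(0)}-D_{n-1}^{(1)}D_{n+1}^{(0)},\tag{5.9a}$$

$$x_n=\frac12\ln\frac{B_{n-1}}{A_n},\qquad m_n=\frac{\sqrt{A_nB_{n-1}}}{D_n^{(0)}D_{n-1}^{(0)}}.\tag{5.9b}$$

Its characteristics $\zeta_n\in(x_n,x_{n+1})$ are one half of the expression (2.5), and they satisfy $T\zeta_n=P(\zeta_n;q)^2$ (ref. 15, §6).

Here $B_n$ is the polynomial $W_n$ of §5.1, and $A_n$ is obtained from it by replacing $e^{-q_i}$ with $e^{-q_i}/\lambda_i$. Appendix A therefore gives $A_n\asymp B_n\asymp e^{-2Q_n}$, the last two relations of (4.2), and (4.4).

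Define $\tilde q$ by (4.11). Define $a_k,b_k$ by (4.13) with $S=2s$, and put $\eta_k=S-(2k-1)L-2x_k$. Then (4.15) and (4.16) are unchanged. The characteristic $\zeta$ is now given by $e^{2\zeta}=(b_n+b_{n+1})/(a_n+a_{n+1})$, and (4.18b) holds with $2\zeta$ in place of $\zeta$.

In the present scaling, $\Gamma_{ij}=\epsilon\Psi_{ij}\{1+O(\omega)\}$ and $r_i=\epsilon\lambda_i\{1+O(\omega)\}$. With $l=|I|+|J|$ and $j=1+|I|-|J|$, the general term of $g_2$ is

$$\{j+O(\omega)\}\,\epsilon^{(j^2-1)/4+l(l-2)/4}\,\Psi_I\Psi_J\lambda_J^{-1}\,e^{ls-\tilde q_I-\tilde q_J}.\tag{5.10}$$

The general term of $g_1$ has $l(l+2)$ in place of $l(l-2)$, and $\lambda_I$ in place of $\lambda_J^{-1}$.

If $l=2k$, then $j$ is odd and $\tilde q_I+\tilde q_J\ge2Q_k$, where $Q_k$ is formed from $\tilde q$. By (5.9a), the leading parts of the terms with $j=\pm1$ add up to $a_k$. The remainder is $O(\omega a_k)$.

If $l=2k+1$, then $j$ is even, $\tilde q_I+\tilde q_J\ge Q_k+Q_{k+1}$, and $l(l-2)/4=k^2-1/4$. The factor $\{j+O(\omega)\}\epsilon^{(j^2-1)/4}$ is $O(\epsilon^{3/4})$, both for $j=0$ and for $|j|\ge2$. Such a term is therefore $O(\sqrt{\omega a_ka_{k+1}})$.

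Consequently

$$g_2=\sum_ka_k+O\Big(\omega\sum_ka_k+\sqrt\omega\sum_k\sqrt{a_ka_{k+1}}\Big),\tag{5.11}$$

and $\partial g_2/\partial t$ equals $T\sum a_k$ with an error of the same size. The same count gives these relations for $e^Sg_1$ and $e^S\partial g_1/\partial t$, with $b_k$ in place of $a_k$.

By (4.16), the terms with $k\ne n$ in the last sum contribute $O(\omega\sum a_k)$ to (5.11). For $k=n$, we use $b_k/a_k=e^{2x_k}$ $(1\le k\le N)$ and the definition of $\zeta$ to obtain

$$\frac{a_{n+1}}{a_n+a_{n+1}}\le e^{2(\zeta-x_{n+1})},\qquad\frac{b_n}{b_n+b_{n+1}}\le e^{2(x_n-\zeta)}.$$

Since $m_k\asymp1$, both right-hand sides are at most $C\tilde P^2$, where $\tilde P=P(\zeta;\tilde q)$. The relative errors in (5.11) and in its analogue for $g_1$ are thus $O(\omega+\sqrt\omega\,\tilde P)$. By (4.10) and (4.16),

$$x=\zeta+O(\sqrt\omega),\qquad u_\kappa^2=\tilde P^2+O(\omega+\sqrt\omega\,\tilde P).\tag{5.12}$$

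If $\tilde P\ge\sqrt\omega$, division by $u_\kappa+\tilde P$ gives $u_\kappa-\tilde P=O(\sqrt\omega)$. If $\tilde P<\sqrt\omega$, then both $u_\kappa$ and $\tilde P$ are $O(\sqrt\omega)$. In either case $u_\kappa=P(x;\tilde q)+O(\sqrt\omega)$.

Finally, $|s-x|\le CL$ by (4.18b), so (4.4c) gives $P(x;\tilde q)=u_0+O(\omega L)$. This proves (1.7).

## 6. Concluding Remarks

For all three equations and every $N$, the soliton solution converges to the peakon solution uniformly in space and time. The source of the leading error is different in each case. For the CH equation it is the displacement of the flanks described by (4.20). For the DP equation it is the rounding of the crests described by (5.6). For the Novikov equation the error has the order of the background.

Our constants are not shown to be uniform when two velocities merge or when $N\to\infty$, and solutions containing antipeakons are not covered. The best constant in the upper bound of (1.7) has not been determined.

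## Appendix A: Proof of (4.2)–(4.4)

Let $\nu=1$ or $2$. Consider a sum

$$F=\sum_\mu w_\mu e^{-\mu\cdot q},\qquad\mu\in\{0,\dots,\nu\}^N,\quad\sum_i\mu_i=\nu n,$$

with constant coefficients $w_\mu\ge0$, such that $w_\mu>0$ whenever every $\mu_i$ is $0$ or $\nu$. We call $\Phi=-\nu^{-1}\ln F$ a function of order $n$. The $D_n^{(j)}$ are such sums with $\nu=1$. The $W_n$ of §4.1 and §5.1, and the polynomials (5.9a), are such sums with $\nu=2$.

At a given point $q$, relabel the indices so that $q_1\le\dots\le q_N$. Let $\mu^*=(\nu,\dots,\nu,0,\dots,0)$, with $n$ nonzero entries. Every $\mu$ arises from $\mu^*$ by moving units from indices $\le n$ to indices $>n$. Hence $\mu\cdot q\ge\mu^*\cdot q=\nu Q_n$, and $F\asymp e^{-\nu Q_n}$. This proves the first relation of (4.2), and also (4.3).

If $\mu_i\ne\mu_i^*$, then $(\mu-\mu^*)\cdot q$ is at least $q_{n+1}-q_i$ for $i\le n$, and at least $q_i-q_n$ for $i>n$. Therefore

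$$\left|\frac{\partial\Phi}{\partial q_i}-\frac{\mu_i^*}\nu\right|\le C\min\big\{e^{-|q_i-q_n|},\ e^{-|q_i-q_{n+1}|}\big\}.\tag{A.1}$$

For $n=0$ and $n=N$ the left-hand side vanishes. If $\Phi$ has order $n$ and $\Phi'$ has order $n-1$, it follows that

$$\Phi-\Phi'=q_n+O(1),\qquad\frac\partial{\partial q_i}(\Phi-\Phi')=O\big(e^{-|q_i-q_n|}\big).\tag{A.2}$$

In each of (2.4), (5.3) and (5.9b), $x_n$ is a difference of this kind. Also, $\ln m_n$ is a linear combination of such differences whose coefficients add up to zero. This proves the rest of (4.2), and gives

$$\left|\frac{\partial x_n}{\partial q_i}\right|+\left|\frac{\partial m_n}{\partial q_i}\right|\le Ce^{-|q_i-x_n|}.\tag{A.3}$$

Now assume (4.4a), and let $q^\theta=q+\theta(q'-q)$ for $0\le\theta\le1$. Since $\delta\le1/2$, we have $K+|x-q_i|\le2(K+|x-q_i^\theta|)$. With $x_n,m_n$ evaluated at $q^\theta$, (A.3) gives

$$\begin{aligned}\left|\frac{dx_n}{d\theta}\right|+\left|\frac{dm_n}{d\theta}\right|&\le C\delta\sum_i\big(K+|x-x_n|+|x_n-q_i^\theta|\big)e^{-|x_n-q_i^\theta|}\\&\le C\delta\,(K+|x-x_n|).\end{aligned}\tag{A.4}$$

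Gronwall's inequality yields (4.4b). By (A.4), the $\theta$ derivative of the Lipschitz function $m_ne^{-|x-x_n|}$ is bounded by $C\delta(K+|x-x_n|)e^{-|x-x_n|}\le C\delta K$. Integration and summation over $n$ give (4.4c).

## Appendix B: Proof of (4.6)

Let $H=(M_{j+k+l})_{k,l=0}^n$ and $H'=(M_{j+1+k+l})_{k,l=0}^n$. Then $\det H=D_{n+1}^{(j)}>0$. Since $RM_j=-M_{j+1}$, we have $RH=-H'$.

Let $z=(z_0,\dots,z_n)^{\mathsf T}$ be the first column of $H^{-1}$. Its first entry is $z_0=D_n^{(j+2)}/D_{n+1}^{(j)}$. Differentiating the inverse of the symmetric matrix $H$, we get

$$Rz_0=z^{\mathsf T}H'z.\tag{B.1}$$

For $k<n$ we have $(H'z)_k=(Hz)_{k+1}=0$. The right-hand side of (B.1) therefore reduces to $z_n(H'z)_n$.

Cramer's rule gives $z_n$. By cofactor expansion, $(H'z)_n\det H$ is the determinant of $H$ with its first row replaced by the last row of $H'$. Thus

$$z_n=(-1)^n\frac{D_n^{(j+1)}}{D_{n+1}^{(j)}},\qquad(H'z)_n=(-1)^n\frac{D_{n+1}^{(j+1)}}{D_{n+1}^{(j)}}.\tag{B.2}$$

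The product of these two expressions is the right-hand side of (4.6).
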